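# An elementary proof of Kappus's oracle inequality for Lévy processes observed at low frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kappus (2014) gave an oracle inequality for a data-driven kernel estimator of a linear functional of a Lévy measure. Her proof controls the empirical characteristic function uniformly on the real line, using an entropy bound and Talagrand's inequality. We show that no uniform control is needed. Our proof has two short lemmas, and the only concentration result it quotes is Hoeffding's inequality at a single frequency. The assumptions on the process, the penalty and the tuning constants are hers. The original proof also uses a monotonicity property that not every kernel has. We show that without it the printed statement is false. Capping the comparison thresholds, which changes nothing when the property holds, makes the statement true for every kernel.

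## 1. Previous work and what is new

The main result of Kappus [K] is the oracle inequality in her Theorem 4.3. (Numbering and comments refer to the arXiv version.) Her selection rule follows Laurent, Ludeña and Prieur [LLP] and Butucea and Comte [BC], who work with known noise. In the Lévy model the variance involves the unknown characteristic function, so the penalty is random.

The only proof I know is the original one. It has three stages before the selection argument.

1. The weighted empirical process bound of Neumann and Reiß [NR, Theorem 4.1] is combined with Talagrand's inequality.
2. Seven statements that are uniform in the frequency are derived from this (Lemmas 4.2, 5.5, 5.6, 5.9 and Corollaries 5.7, 5.8, 5.10).
3. Proposition 5.11 truncates the increments, applies Bernstein's inequality, and treats a favourable event for each pair of bandwidths.

Later work treats other estimators or other models with unknown noise, for example [KM] and [JS]. Hoeffding's inequality for the empirical characteristic function is used in [DK] and [ADD] for $L^2$ risks.

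The new proof replaces these three stages by two observations.

- The error in the denominator is only ever *integrated* over frequencies. Up to a nonrandom level, it is dominated by the random penalty for every sample. The excess is integrated against a nonrandom weight, so Minkowski's inequality reduces it to one frequency. Likewise, Jensen's inequality bounds the expected penalty.
- The penalty contains the *square* of the logarithmic weight. One exponential moment of the numerator, at one scale, is therefore enough.

The extension to all kernels and the counterexample in Section 5 are also new. No lemma of [K] is used.

## 2. The theorem

### Model

Let $X$ be a Lévy process with
$$\varphi(u)=\mathbb Ee^{iuX_1}=e^{\Psi(u)},\qquad \Psi(u)=\int(e^{iuy}-1)\,\nu(dy),\qquad \int(|y|+y^2)\,\nu(dy)<\infty .$$
These are (A1)–(A4) of [K]. Put $\mu(dy)=y\,\nu(dy)$ and $\psi=\mathcal F\mu=\Psi'/i=\varphi'/(i\varphi)$. For positive constants $\bar C_1,\bar C_2,\eta$, assume
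$$\|\Psi''\|_1+2\|\Psi'\|_2^2\le\bar C_1,\qquad \|\Psi''\|_\infty+2\|\Psi'\|_\infty^2\le\bar C_2,\qquad M:=\eta^{-1}\mathbb Ee^{\eta|X_1|}<\infty. \tag{1}$$
In [K] the first two left sides carry a further universal factor, which is at least 1. We allow $\bar C_1=\infty$, in which case terms containing it are omitted.

The target is $\theta=\langle f,\mu\rangle$. Either $f$ is a bounded integrable function, or it is a compactly supported distribution of some order $k$. In the second case $\mu$ has a $C^k$ density near the support of $f$, and the kernel $K$ is $C^k$. The functions
$$g_m(u)=\frac1{2\pi}\mathcal Ff(-u)\,\mathcal FK(u/m)\quad(m\ge1),\qquad g_0=0,$$
are assumed integrable. These are (F1), (F2), (K1), (K2) of [K]. We use them only through $g_m\in L^1$ and Parseval's formula
$$\theta_m:=\langle f,K_{1/m}*\mu\rangle=\int g_m\psi .$$

### Estimators and penalty

We observe $Z_j=X_j-X_{j-1}$ for $1\le j\le 2n$, where $n\ge2$. Fix $\delta>0$, $\kappa\ge2$ and $c_*\ge64$. Let
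$$\hat\varphi(u)=\frac1n\sum_{j\le n}e^{iuZ_j},\qquad w(u)=\log(e+|u|)^{-1/2-\delta},\qquad a(u)=\frac{\kappa\sqrt{\log n}}{w(u)\sqrt n}.$$
Set $\check\varphi=\hat\varphi$ where $|\hat\varphi|\ge a$, and $\check\varphi=a$ elsewhere. Define
$$\hat\psi(u)=\frac1{\check\varphi(u)}\cdot\frac1n\sum_{j>n}Z_je^{iuZ_j},\qquad \hat\theta_m=\int g_m\hat\psi .$$

Let $\ell$ be a truncated logarithm, either $\ell=1\vee\log$ or $\ell=\log_+=0\vee\log$. For a function $G$ and an integer $d\ge1$, put
$$\sigma^2=2\big(\bar C_1\|G/w\|_2^2\wedge\bar C_2\|G/w\|_1^2\big),\qquad x=n^{-1/2}\|G/w\|_1,\qquad s=\sigma\vee x,$$
$$q=\ell(nxd),\qquad \lambda=\Big(\frac8\eta\,q\,\ell(q^2)\,\ell(x^2d^2)\Big)\vee\ell(\sigma^2d^2),$$
$$H(G,d)^2=n^{-1}\big(c_*\lambda^2+100\kappa^2\log n\big)s^2 .$$
For $0\le j<k$, Kappus's correction terms and penalties are given by
$$\tilde H_{j,k}=H\Big(\frac{g_k-g_j}{\check\varphi},\,k-j\Big),\qquad \tilde H_k=\tilde H_{0,k},\qquad \operatorname{pen}(k)=H\Big(\frac{g_k}{\varphi},\,k\Big)^2 .$$

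Her constants are $c_*=c^{\rm pen}c_1\ge64c_1$ and $\kappa\ge4\sqrt{c_1}$, where $c_1$ is the variance constant in Talagrand's inequality. The central limit theorem for random signs forces $c_1\ge2$, so her choices are included.

Let $\mathcal M\subset\{1,2,\dots\}$ be finite, with largest element $\bar m$ (called $m_n$ in [K]). Given thresholds $T_{j,k}$ for $j<k$, and $T_{j,j}=0$, let $\hat m$ minimize
$$\Gamma(j)=\max_{k\in\mathcal M,\ k\ge j}\big\{|\hat\theta_k-\hat\theta_j|^2-T_{j,k}^2\big\}+\tilde H_j^2,\qquad j\in\mathcal M .$$
Kappus's rule is $T_{j,k}=\tilde H_{j,k}$.

### Three points about the printed statement

*The maximum.* In [K] it is printed over $k>j$, which is empty for $j=\bar m$. The proof there uses that the maximum is nonnegative, so we include $k=j$.

*The logarithms.* They are printed without truncation, so the weight can be negative or undefined. The proof in [K] bounds a sum of two of them by twice their product, which is justified for $\ell=1\vee\log$. The choice $\ell=\log_+$ gives exactly the printed weight whenever $nxd\ge e$ and that weight is nonnegative. We treat both choices.

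*Monotonicity.* Section 5.2.3 of [K] takes as true "by definition" that
$$\tilde H_{j,k}\le\tilde H_k\qquad(j<k). \tag{2}$$
This holds if $\mathcal FK$ is a nonnegative, nonincreasing function of $|u|$, because then $|g_k-g_j|\le|g_k|$ and $H$ is nondecreasing in $|G|$ and $d$. Examples are the sinc kernel and the kernels $\mathcal FK(u)=\exp(-u^{2r})$, $r\in\mathbb N$, of arbitrarily high order. For general kernels (2) fails, and so does the printed theorem (Proposition 4).

**Theorem 1.** *Under the assumptions above, and for either choice of $\ell$, the inequality*
$$\mathbb E|\theta-\hat\theta_{\hat m}|^2\le C^{ad}\min_{m\in\mathcal M}\Big\{|\theta-\theta_{\bar m}|^2+\max_{k\in\mathcal M,\ k\ge m}|\theta_k-\theta_m|^2+\operatorname{pen}(m)\Big\}+\frac{C_M}n \tag{3}$$
*holds in the following cases.*

*(a) For Kappus's rule $T_{j,k}=\tilde H_{j,k}$, whenever (2) holds.*

*(b) For every kernel, with the capped thresholds $T_{j,k}=\tilde H_{j,k}\wedge(\tilde H_j+\tilde H_k)$.*

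*Here $C^{ad}$ depends only on the tuning constants $\delta,\kappa,c_*,\eta,\bar C_1,\bar C_2$, and $C_M$ only on these and $M$. For $\ell=1\vee\log$, the constant $C^{ad}$ is absolute.*

Under (2) the cap is inactive, so (a) is a special case of (b).

## 3. Proof

This section is the complete proof for $\ell=1\vee\log$. The bound $\ell\ge1$ is used only to check inequality (8) and in the last step of Lemma 3. Section 4 checks these two steps for $\ell=\log_+$.

Constants $C$ depend only on the tuning constants, and $C_M$ may also depend on $M$. Since $w\le1$, $\kappa\ge2$ and $n\ge2$, the definition of $\check\varphi$ gives
$$|\check\varphi|=|\hat\varphi|\vee a\ge n^{-1/2},\qquad|\check\varphi-\hat\varphi|\le2a,\qquad w|\check\varphi|\le\kappa. \tag{4}$$

Hoeffding's inequality [H] says that a mean of $n$ independent $[-1,1]$-valued variables deviates from its expectation by more than $y/\sqrt n$ with probability at most $2e^{-y^2/2}$. Let $D(u)=\sqrt n\,|\hat\varphi(u)-\varphi(u)|$. Apply the inequality to the real and imaginary parts, and then integrate the tail. For each fixed $u$ and $t\ge0$ this gives
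$$\mathbb P(D(u)>t)\le4e^{-t^2/4},\qquad \mathbb E(D(u)-t)_+^2\le16e^{-t^2/4}. \tag{5}$$
We also use that $z_+^2\le e^z$ for all real $z$.

### 3.1 The penalty dominates the error

**Lemma 2.** *For nonrandom $g\in L^1$ and $d\ge1$,*
$$\mathbb E\Big(\Big|\int g(\hat\psi-\psi)\Big|-\frac12H(g/\check\varphi,d)\Big)_+^2\le\frac{C_M}{nd^2}.$$

*Proof.* Let $\sigma,x,s,q,\lambda$ refer to $G=g/\check\varphi$. Let $\mathbb E'$ denote expectation given $Z_1,\dots,Z_n$. Then $\sqrt n\int g(\hat\psi-\psi)=\zeta+\xi$, where
$$\zeta=\sqrt n\int G\psi\,(\varphi-\check\varphi),\qquad \xi=\frac1{\sqrt n}\sum_{j>n}(Y_j-\mathbb E'Y_j),\qquad Y_j=Z_j\int G(u)e^{iuZ_j}\,du .$$

**The denominator term $\zeta$.** By (4), Hölder's inequality and (1),
$$J:=\frac1\kappa\int|g\psi|\le\int\frac{|G\psi|}{w}\le\frac\sigma2 .$$
Take the nonrandom level $t=2\sqrt{\log_+(nJ^2d^2)}$. Since $2\sqrt{\log n}\ge1$,
$$t/2\le\sqrt{\log n+\lambda}\le\sqrt{\log n}+\lambda.$$
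By (4) we have $|G|\le\sqrt n\,|g|$ and
$$\sqrt n\,|\varphi-\check\varphi|\le\frac{2\kappa\sqrt{\log n}+t}{w}+(D-t)_+ .$$
Hence
$$|\zeta|\le\big(\lambda+(\kappa+1)\sqrt{\log n}\big)s+\rho_1,\qquad\rho_1=\sqrt n\int|g\psi|\,(D-t)_+ . \tag{6}$$
Minkowski's integral inequality and (5) give
$$\mathbb E\rho_1^2\le16\kappa^2nJ^2e^{-t^2/4}\le16\kappa^2/d^2 .$$

**The numerator term $\xi$.** Drop the index $j$ and put $b=n^{-1/2}\|G\|_1\le x$. Then $|Y|\le\sqrt n\,b|Z|$. Since $|\varphi''|\le|\Psi''|+|\Psi'|^2$, Young's inequality and (1) give
$$\mathbb E'|Y|^2=-\iint G(u)\overline{G(v)}\,\varphi''(u-v)\,du\,dv\le\|\varphi''\|_1\|G\|_2^2\wedge\|\varphi''\|_\infty\|G\|_1^2\le\sigma^2 .$$

We make the classical Cramér–Chernoff computation at the single scale
$$r=\max\{1/d,\ \sigma,\ 2pb/\eta\},\qquad\text{where }p=1\vee\log(nxd).$$
For $\omega\in\{\pm1,\pm i\}$ let $V=\operatorname{Re}(\omega Y)/(r\sqrt n)$, and let $z=\eta|Z|/2$. Then $|V|\le z/p$. Separating $z\le p$ from $z>p$ shows that $e^{|V|}\le e+e^{1+z-p}$. Moreover,
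$$nb^2e^{-p}\le b/d\le\eta r^2/2,\qquad \mathbb E[Z^2e^z]\le4\eta^{-2}\,\mathbb Ee^{2z}=4M/\eta .$$
Therefore
$$n\,\mathbb E'[V^2e^{|V|}]\le e\,r^{-2}\big(\sigma^2+nb^2e^{-p}\,\mathbb E[Z^2e^z]\big)\le e(1+2M)=:A .$$
From $e^V\le1+V+V^2e^{|V|}$ we get $\mathbb E'e^{V-\mathbb E'V}\le e^{A/n}$. By conditional independence, $\mathbb E'e^{\operatorname{Re}(\omega\xi)/r}\le e^A$. As $|\xi|/2\le\max_\omega\operatorname{Re}(\omega\xi)$, it follows that $\mathbb E'e^{|\xi|/(2r)}\le4e^A$.

Fix a constant $0<c\le1\wedge(\eta/2)$. Put $\tau=\log_+(c^2r^2d^2)$ and $\rho_2=(|\xi|-2r\tau)_+$. Then
$$\mathbb E'\rho_2^2\le4r^2\,\mathbb E'e^{|\xi|/(2r)-\tau}\le\frac{16e^A}{c^2d^2}. \tag{7}$$
We claim that
$$2r\tau\le\big(2\lambda+\sqrt{\log n}\big)s. \tag{8}$$
If $r=1/d$, then $\tau=0$. If $r=\sigma$, then $\tau\le\lambda$. If $r=2pb/\eta$, then
$$2r\tau\le\frac{4pb}\eta\log_+(p^2x^2d^2). \tag{9}$$
Here $p=q$, and $\ell(q^2)$ and $\ell(x^2d^2)$ are at least 1. Their sum is then at most twice their product, so the right side of (9) is at most $\lambda x$. This proves (8).

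**Conclusion.** By (6), (8), $\kappa\ge2$ and the Cauchy–Schwarz inequality,
$$|\zeta+\xi|-\rho_1-\rho_2\le\big(3\lambda+2\kappa\sqrt{\log n}\big)s\le\Big(\frac9{64}+\frac4{100}\Big)^{1/2}\sqrt n\,H(G,d)\le\frac{\sqrt n}2H(G,d).$$
Since $\mathbb E(\rho_1+\rho_2)^2\le C_M/d^2$, the lemma follows. ∎

### 3.2 The expected penalty

**Lemma 3.** *For every $m\ge1$, $\ \mathbb E\tilde H_m^2\le C\operatorname{pen}(m)$.*

*Proof.* Take $d=m$. Symbols without a tilde now refer to $G=g_m/\varphi$, and symbols with a tilde to $\tilde G=g_m/\check\varphi$. We may assume $0<\|G/w\|_1<\infty$. By (4), $|\varphi|\le|\check\varphi|+D/\sqrt n$ and $|\check\varphi|\ge a$. Thus
$$|\tilde G|\le|G|\Big(1+\frac{Dw}{\kappa\sqrt{\log n}}\Big)\le|G|(1+D). \tag{10}$$
Let
$$R=\max\Big\{1,\ \frac{\|\tilde G/w\|_1}{\|G/w\|_1},\ \frac{\|\tilde G/w\|_2}{\|G/w\|_2}\Big\},$$
omitting the last ratio if its denominator is infinite. Then $\tilde\sigma\le R\sigma$ and $\tilde x\le Rx$. Apply Jensen's inequality to the nonrandom probability densities proportional to $|G/w|$ and $|G/w|^2$. For $k\ge2$ it gives
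$$\mathbb ER^k\le1+2\sup_u\mathbb E(1+D(u))^k .$$
By (5), each moment of $R$ is bounded by an absolute constant.

Finally, $\ell(Ry)\le\ell(y)+\log R\le R\,\ell(y)$ whenever $\ell(y)\ge1$. Hence $\tilde\lambda\le R^5\lambda$ and $\tilde H_m^2\le R^{12}\operatorname{pen}(m)$. ∎

### 3.3 Selection

This is the usual comparison argument, as in [LLP] and [K]. Fix $m\in\mathcal M$. Put $\Delta_k=\hat\theta_k-\theta_k$ and $\Delta_0=0$. With $k$ ranging over $\mathcal M$, let
$$\beta=\max_{k\ge m}|\theta_k-\theta_m|,\qquad \rho=\max_{j\in\{0,m\},\ k>j}\Big(|\Delta_k-\Delta_j|-\tfrac12\tilde H_{j,k}\Big)_+ .$$
Apply Lemma 2 with $g=g_k-g_j$ and $d=k-j$. Since $\sum d^{-2}<\infty$, we get $\mathbb E\rho^2\le C_M/n$.

We have $|\Delta_k|\le\frac12\tilde H_k+\rho$ for all $k\in\mathcal M$. Whichever entry attains the minimum defining $T_{m,k}$, it follows that $|\Delta_k-\Delta_m|\le\frac12T_{m,k}+2\rho$ for $k>m$. Hence $|\hat\theta_k-\hat\theta_m|^2\le T_{m,k}^2+2(\beta+2\rho)^2$, and
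$$\tilde H_{\hat m}^2\le\Gamma(\hat m)\le\Gamma(m)\le\tilde H_m^2+2(\beta+2\rho)^2=:S^2 .$$

If $\hat m\ge m$, then $|\hat\theta_{\hat m}-\theta_m|\le|\Delta_{\hat m}|+\beta\le S+\rho+\beta$.

If $\hat m<m$, then $|\hat\theta_{\hat m}-\hat\theta_m|^2\le\Gamma(\hat m)+T_{\hat m,m}^2$, and
$$T_{\hat m,m}\le\tilde H_{\hat m}+\tilde H_m\le2S. \tag{11}$$
So $|\hat\theta_{\hat m}-\theta_m|\le3S+|\Delta_m|\le4S+\rho$.

In both cases $|\theta-\hat\theta_{\hat m}|\le|\theta-\theta_{\bar m}|+2\beta+4S+\rho$. Square, take expectations and apply Lemma 3. This proves (3). ∎

*Remark.* The cap is needed only in (11). For the uncapped rule and an arbitrary kernel, the same proof gives (3) with $\mathbb E\max_{j\in\mathcal M,\,j<m}\tilde H_{j,m}^2$ added to $\operatorname{pen}(m)$.

## 4. The smaller weights $\ell=\log_+$

We recheck (8) and the last step of Lemma 3. If $xd\ge e$, then $q\ge\log(2e)>\sqrt e$. In that case $q$, $\ell(q^2)$ and $\ell(x^2d^2)$ are still at least 1.

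For $xd<e$ we use the slack in $w$. Split $b=n^{-1/2}\|G\|_1$ at $|u|=\sqrt n$. The integral of $|G|$ over the inner part is at most $(2\sqrt n)^{1/2}\|G\|_2\wedge\|G\|_1\le Cn^{1/4}\sigma$. On the outer part, $w\le(\frac12\log n)^{-1/2-\delta}$. Thus, for every $G$,
$$b\le C\big(n^{-1/4}\sigma+(\log n)^{-1/2-\delta}x\big). \tag{12}$$
Write $N=\log n\cdot\log(e+\log n)$.

**Inequality (8).** Only the case $r=2pb/\eta$ with $xd<e$ is new. Here $p\le1+\log n$, so (9) and (12) give
$$2r\tau\le CNb\le CN(\log n)^{-1/2-\delta}s .$$
This is at most $s\sqrt{\log n}$ for $n\ge n_0$, where $n_0$ depends only on the tuning constants and not on $c$. For $n<n_0$ we have $rd\le2e(1+\log n_0)/\eta$. Choosing $c$ below the reciprocal of this bound makes $\tau=0$.

**Lemma 3.** Since $\tilde s\le Rs$, by the Cauchy–Schwarz inequality it suffices to show
$$\|\tilde\lambda\|_{L^4(\mathbb P)}\le C\big(\lambda+\sqrt{\log n}\big). \tag{13}$$
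The second entry of the maximum defining $\tilde\lambda$ is at most $\lambda+2\log R$. If $xd\ge e$, the first entry is at most $R^5\lambda$, as before.

Let $xd<e$. Then $\tilde q\le\log(enR)$. Since $\log_+$ is nondecreasing and 1-Lipschitz, the first entry is at most
$$CR^2\big(N\ell(xd)+Nd\,(\tilde x-x)_+\big).$$
We have $N\ell(xd)\le C(1+\lambda)$. This is trivial if $xd\le1$ or $n=2$, and otherwise follows from $q\ge\log n$.

By the first inequality in (10), Minkowski's inequality and (5),
$$\|Nd\,(\tilde x-x)_+\|_{L^8(\mathbb P)}\le\frac{CNbd}{\sqrt{\log n}}\le C\,bd\log n .$$
If $\sigma d\ge n^{1/8}$, this is at most $C\lambda$, because $bd<e$ and $\lambda\ge\frac14\log n$. Otherwise it is at most $C\sqrt{\log n}$, by (12). Hölder's inequality and the moment bounds for $R$ now give (13). ∎

## 5. The uncapped rule needs a condition on the kernel

This section is not part of the proof. It shows that hypothesis (2) cannot simply be dropped from Theorem 1(a), even if the constants may depend on $f$, $K$ and $X$.

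**Proposition 4.** *There are fixed $f$, $K$ and $X$ satisfying the assumptions of Section 2 other than (2), and collections $\mathcal M$ with $n$ elements, with the following property. Along a sequence $n\to\infty$, the right side of (3) tends to 0, but the risk of the rule $T_{j,k}=\tilde H_{j,k}$ does not.*

*Proof.* **The example.** Let $\chi$ be smooth, even and supported in $[-1,1]$, with $0\le\chi\le1=\chi(0)$. Let $n_1=3$ and $n_{l+1}=\lceil e^{n_l}\rceil+1$. Take $f=K$ with Fourier transform
$$\Phi(u)=\chi(u)+\sum_l n_l^{-1/8}\big\{\chi(u-e^{n_l})+\chi(u+e^{n_l})\big\}.$$
Then $K$ is a Schwartz function times a bounded continuous function. It is real and even, with integral 1. Also $\Phi\in L^1$, $0\le\Phi\le1$, and $\Phi$ vanishes on the gaps $n_l<|u|<e^{n_l}-1$.

Since $\Phi\ne\Phi^2$, the continuous function $f-f*K$ has no zero on some compact interval avoiding 0. Let $X$ be compound Poisson with rate 1 and a smooth jump density supported in that interval. Then $|\varphi|\ge e^{-2}$, and (1) holds with finite constants. Moreover,
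$$\theta-\theta_1=\int(f-f*K)\,d\mu\ne0 .$$

Let $n=n_j$ with $j\to\infty$. Let $\mathcal M$ consist of 1 and the first $n-1$ integers exceeding $\exp(n^{1/6})$. Below, $k$ ranges over $\mathcal M\setminus\{1\}$, and $c>0$ does not depend on $n$ or $k$.

**The large indices.** For $l\ge j$, division by $k$ moves the $l$-th pair of bumps into the $l$-th gap. So $g_k(u)=\Phi(u)\Phi(u/k)/(2\pi)$ is supported in $[-n,n]$. Its $L^1$ and $L^2$ norms are bounded and bounded away from 0. Using $\log k\sim n^{1/6}$, $|\varphi|\ge e^{-2}$ and $w|\check\varphi|\le\kappa$, we obtain
$$\operatorname{pen}(k)\le n^{-1/3+o(1)},\qquad\tilde H_k^2\ge c\,n^{-1/3}.$$
Also $\theta_k\to\theta$ by dominated convergence. Taking $m=\bar m$ shows that the right side of (3) tends to 0.

**The index 1.** For $|u|\ge e^n-1$ we have $a(u)>1$, so $w|\check\varphi|=\kappa\sqrt{(\log n)/n}$ there. On the bump at $e^n$,
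$$|g_k(u)-g_1(u)|=\frac{n^{-1/4}}{2\pi}\chi(u-e^n)^2 .$$
For the pair $(1,k)$ this gives $\sigma\ge cn^{1/4}/\sqrt{\log n}$ and $x\ge cn^{-1/2}$, hence $\lambda\ge cn^{1/3}$. Therefore
$$\tilde H_{1,k}^2\ge c\,n^{1/6}/\log n\to\infty .$$

As in (10), $1/|\check\varphi|\le e^2(1+D)$. So $[-n,n]$ contributes $O_{\mathbb P}((\log n)^{1/2+\delta})$ to $\|g_1/(w\check\varphi)\|_1$. The remaining bumps contribute $O(\sqrt n\sum_{l\ge j}n_l^{-1/4})=O(n^{1/4})$. The same bound on $1/|\check\varphi|$ shows that $\mathbb E|\hat\psi(u)|$ is bounded uniformly in $u$ and $n$. Thus
$$\tilde H_1^2=O_{\mathbb P}(n^{-1/2}\log^4n),\qquad\max_{m\in\mathcal M}|\hat\theta_m|\le\int\Phi\,|\hat\psi|=O_{\mathbb P}(1).$$

With probability tending to 1 we therefore have
$$\Gamma(1)=\tilde H_1^2<\min_k\tilde H_k^2\le\min_k\Gamma(k),$$
and so $\hat m=1$. By Lemma 2, $\hat\theta_1\to\theta_1$ in probability. Hence $\liminf\mathbb E|\theta-\hat\theta_{\hat m}|^2\ge|\theta-\theta_1|^2>0$. ∎
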